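# Global stability and the end of vector condensation in two-flavor quark matter at nonzero temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the mean-field free energy of two-flavor quark matter from below over all static periodic diquark and gluon fields, of any strength. We use the gauged Nambu–Jona-Lasinio model at leading order in the high-density expansion and keep the Yang–Mills energy. For $T\ge T_*\simeq0.523\,\delta\mu$ the homogeneous 2SC/g2SC or normal phase is the absolute minimum, and this threshold is sharp. For a mismatch $\delta\mu$ much larger than the unstressed gap $\Delta_0$, we bound the pairing energy by the chromomagnetic energy, with the optimal constant. This determines the boundary of the normal phase for $g\bar\mu/\Delta_0\to\infty$ without any ansatz. The transition is of first order. At low temperature it lies at $\delta\mu_c=[g\bar\mu\Delta_0^2/(32\sqrt3\,\pi)]^{1/3}$, parametrically beyond the Clogston limit.

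## I. INTRODUCTION

A mismatch $\delta\mu$ between the chemical potentials of up and down quarks opposes color superconductivity [1]. Under this stress the gapped and gapless two-flavor phases (2SC/g2SC) acquire imaginary Meissner masses [2]. Proposed replacements include Larkin–Ovchinnikov–Fulde–Ferrell (LOFF) states [3], constant gluon condensates [4] and inhomogeneous gluon condensates [5].

Kiriyama [6] computed the effective potential at nonzero temperature for a constant $A_z^6$ or $A_z^8$. He found numerically that the instability disappears at $T\simeq\delta\mu/2$ for every value of the gap, and he posed the problem of including all gluon condensates. He, Jin and Zhuang [7] also found a window of real Meissner masses below the critical temperature.

Later work compared particular condensates self-consistently. Hashimoto and Miransky [8] found a gluonic color-spin locked phase with two components, whose first-order boundary with normal matter depends on the gauge coupling $g$. Hashimoto [9] showed numerically that this phase is stable against small constant fluctuations, and asked whether it is the global minimum. Kiriyama [10] found at $T>0$ that a gluonic phase can win even where the homogeneous phase has no tachyonic mass. Meissner masses therefore cannot decide the phase diagram, and neither can a finite list of trial states. A lower bound valid for all fields is needed.

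In this work we obtain two such bounds, one at each end of the region of vector condensation. The first, Eq. (14), makes the threshold of Ref. [6] exact and extends it to arbitrary fields. The second, Eq. (32), is our main result. It gives the least chromomagnetic energy that any paired state must carry at large mismatch, and it leads to the phase boundary (33).

Section II A defines the model, and Sec. II B treats high temperature. Sections II C and II D estimate the pairing and chromomagnetic energies at large mismatch, and Sec. II E combines them. Section III discusses the scope of the results.

## II. FREE ENERGY OF VECTOR CONDENSATES AT NONZERO TEMPERATURE

### A. Gauged Nambu–Jona-Lasinio model with inhomogeneous condensates

As in Refs. [4,6], massless up and down quarks couple to gluons and attract through a contact interaction in the scalar antitriplet channel. Their chemical potentials are $\bar\mu\mp h$, where $h\equiv\delta\mu$. We trade the contact coupling for the gap $\Delta_0$ at $T=h=0$, and put $T_0=e^{\gamma}\Delta_0/\pi$.

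The diquark field is $\Delta(x)\in\mathbb C^3$, with $\rho=|\Delta|^2$. On antitriplets we define

$$\Pi_i=-iD_i=-i\partial_i+\mathcal A_i,\quad \mathcal A_i=gA_i^aT^{aT},\quad [\Pi_i,\Pi_j]=iF_{ij},\quad |F|^2=\sum_{i<j}{\rm tr}\,F_{ij}^2. \tag{1}$$

A *configuration* is any smooth static pair $(\Delta,\mathcal A)$ that is periodic up to gauge transformations, with an arbitrary lattice. Brackets denote the average over a cell and over the unit Fermi velocity $\mathbf v$. We write $\|X\|^2=\langle X^\dagger X\rangle$ and $D_v=\mathbf v\cdot\mathbf D$.

At leading order in $1/\bar\mu$, quarks move on straight lines and obey the Andreev equations

$$D_vu_1=-\zeta u_1-i\hat\Delta u_2,\qquad D_vu_2=\zeta u_2+i\hat\Delta^\dagger u_1 .$$

Here $\hat\Delta_{\alpha\beta}=\epsilon_{\alpha\beta\gamma}\Delta_\gamma$, $\zeta=\omega_n\pm ih$ and $\omega_n=(2n+1)\pi T$. The growing solutions have $u_1=-i\mathcal Mu_2$, with

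$$D_v\mathcal M=\hat\Delta-2\zeta\mathcal M-\mathcal M\hat\Delta^\dagger\mathcal M. \tag{2}$$

The logarithm of the quark determinant per unit length, minus its value at $\Delta=0$, is the mean of ${\rm tr}\,\hat\Delta^\dagger\mathcal M$. This is the usual quasiclassical formulation [11].

We use one standard fact about Eq. (2). For bounded $\Delta$ and ${\rm Re}\,\zeta>0$, it has a unique solution on the whole line with operator norm below one, and this solution is analytic in $\zeta$. It is the Weyl–Titchmarsh matrix [12].

Since $\hat m\hat\Delta^\dagger\hat m=(\Delta^\dagger m)\hat m$, the solution is $\mathcal M=\hat m$, where

$$D_vm=\Delta-2\zeta m-(\Delta^\dagger m)\,m,\qquad |m|<1. \tag{3}$$

With $w(\zeta)=\langle\Delta^\dagger m\rangle$, the free energy relative to field-free normal matter is

$$\Omega=\frac{\langle|F|^2\rangle}{g^2}+\frac{2\bar\mu^2}{\pi^2}\,\mathcal P, \tag{4}$$

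$$\mathcal P=\langle\rho\rangle\ln\frac T{T_0}+2\pi T\sum_{n\ge0}\Big[\frac{\langle\rho\rangle}{\omega_n}-\sum_\pm{\rm Re}\,w(\omega_n\pm ih)\Big]. \tag{5}$$

Equations (3)–(5) define the model studied below.

As a check, take a constant $\Delta$ and a constant $\mathbf v\cdot\mathcal A$ that mixes it with one orthogonal color direction, with matrix element $p$. For that $\mathbf v$, Eq. (3) gives

$$w=\frac\rho2\sum_\pm\frac1{2\zeta+w\pm ip}. \tag{6}$$

For $gA_z^6=B$ we have $p=Bv_z/2$. Expanding in $B$, we obtain

$$m_{M,6}^2=\frac{\bar\mu^2}{3\pi^2}\,2\pi T\sum_{n\ge0}{\rm Re}\,\frac{\rho}{E(\zeta+E)^2},\qquad E=\sqrt{\zeta^2+\rho},\quad\zeta=\omega_n+ih. \tag{7}$$

At $T=0$ and $h^2<\rho$ this is $(\bar\mu^2/6\pi^2)(1-2h^2/\rho)$, in agreement with Refs. [2,6].

We work at fixed chemical potentials and $A_0=0$. A static $A_0$ would add a multiple of $A_0\mathcal M-\mathcal MA_0^T$ to Eq. (2). The map $\mathcal M\to-\mathcal M^T$ reverses this term and preserves ${\rm tr}\,\hat\Delta^\dagger\mathcal M$. The Debye and electric energies are also even in $A_0$, so $A_0=0$ solves the color Gauss law at this order.

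Neutrality is imposed by maximizing over $\mu_e$ and $A_0$, so the free energy at fixed potentials is a lower bound for the neutral one. A neutral state that is the absolute minimum at its own $\delta\mu$ is therefore also the minimum among neutral configurations.

We now derive some exact identities, of a kind familiar from one-dimensional spectral theory [13]. Let $m_{1,2}$ solve Eq. (3) at $\zeta_{1,2}$, and let $P=m_2^\dagger m_1$. Then

$$\mathbf v\cdot\nabla P=(\Delta^\dagger m_1+m_2^\dagger\Delta)(1-P)-2(\zeta_1+\bar\zeta_2)P. \tag{8}$$

The function $P$ is periodic and $|P|<1$. Dividing by $1-P$ and averaging gives

$$w(\zeta_1)+\overline{w(\zeta_2)}=2(\zeta_1+\bar\zeta_2)\Big\langle\frac P{1-P}\Big\rangle. \tag{9}$$

For $\zeta_1=\zeta_2=\omega+i\lambda$ we may also divide Eq. (8) by $1+P$. The two choices give

$${\rm Re}\,w=2\omega\Big\langle\frac{|m|^2}{1-|m|^2}\Big\rangle=\Big\langle\frac{2\,{\rm Re}\,\Delta^\dagger m-2\omega|m|^2}{1+|m|^2}\Big\rangle. \tag{10}$$

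In particular, ${\rm Re}\,w\ge0$ and $2\omega\|m\|\le\|\Delta\|$.

Writing Eq. (3) as $m=(2\zeta+D_v)^{-1}[\Delta-(\Delta^\dagger m)m]$, we see that $2\zeta w\to\langle\rho\rangle$ as $\zeta\to+\infty$. The Herglotz theorem then gives

$$w(\zeta)=\frac12\int\frac{d\sigma(\lambda)}{\zeta-i\lambda},\qquad\sigma\ge0,\qquad\int d\sigma=\langle\rho\rangle. \tag{11}$$

Because $|w|\le\|\Delta\|$, the measure has the bounded density $(2/\pi)\,{\rm Re}\,w(0^++i\lambda)$. Inserting Eq. (11) in Eq. (5) yields

$$\mathcal P=\int W\,d\sigma,\qquad W(\lambda)=\ln\frac T{T_0}+\frac12\sum_\pm\Psi_0(\lambda\pm h), \tag{12}$$

where, in terms of the digamma function,

$$\Psi_L(x)={\rm Re}\,\psi\Big(L+\frac12+\frac{ix}{2\pi T}\Big)-\psi\Big(\frac12\Big).$$

Equation (12) holds to all orders in the fields.

### B. Absence of the instability at high temperature

Put $y=h/2\pi T$ and $a_n=n+\frac12$, and define

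$$S(y)={\rm Re}\sum_{n\ge0}(a_n+iy)^{-3}. \tag{13}$$

Each term decreases on $0\le y\le\frac12$, and $S(0)>0$. At $y=0.31$ the first term is below $-0.46$, while the others add up to less than $\sum_{n\ge1}a_n^{-3}<0.42$. Thus $S$ has exactly one zero $y_*$ on $[0,\frac12]$, and $y_*<0.31$. This is the known tricritical ratio $y_*\simeq0.304$ of a Pauli-limited superconductor [14].

Let $\mathcal P_0(\rho)$ be the value of $\mathcal P$ for a constant gap and $\mathcal A=0$. We shall show that every configuration obeys

$$\boxed{\ \mathcal P\ge\mathcal P_0(\langle\rho\rangle)\quad\text{for}\quad T\ge T_*\equiv\frac{\delta\mu}{2\pi y_*}\simeq0.523\,\delta\mu.\ } \tag{14}$$

First we show that $W$ increases with $|\lambda|$ when $y\le y_*$. With $z=(\lambda/2\pi T)^2$ and $c_n=a_n^2+y^2$, differentiation gives

$$\frac{dW}{dz}=\sum_{n\ge0}s_n(z),\qquad s_n=a_n\frac{(c_n+z)^2-4y^2c_n}{Y_n^2},\qquad Y_n=(c_n+z)^2-4y^2z. \tag{15}$$

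All $s_n$ with $n\ge1$ are positive. The term $s_0$ can be negative only on an interval that starts at $z=0$, where $c_0+z<2y\sqrt{c_0}<0.365$.

On that interval $Y_0'>0$, so $s_0'\ge(c_0+z)/Y_0^2\ge(c_0+z)^{-3}>20$. For $n\ge1$, the numerator of the fraction in $s_n$ is at most $Y_n$ there. Moreover $Y_n'\le2(c_n+z)$ and $Y_n\ge a_n^2(c_n+z)\ge a_n^4$. Hence $s_n'\ge-4/a_n^5$, and these bounds add up to more than $-1$. The sum in Eq. (15) therefore increases on the interval, starting from $S(y)\ge0$. This proves $dW/dz\ge0$.

Next we compare $\sigma$ with the measure of the homogeneous state with gap $\bar\Delta=\langle\rho\rangle^{1/2}$. That state has $w=\sqrt{\zeta^2+\bar\Delta^2}-\zeta$, so its measure is the semicircle $d\sigma_0=(2/\pi)\sqrt{\bar\Delta^2-\lambda^2}\,d\lambda$. We claim that

$$\sigma([-\lambda,\lambda])\le\sigma_0([-\lambda,\lambda])\qquad\text{for all }\lambda>0. \tag{16}$$

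Let $\sigma_e$ be the even part of $\sigma$, and define

$$H(\omega,\lambda)=\frac12\int\arctan\frac{\lambda-x}\omega\;d(\sigma_e-\sigma_0)(x).$$

This function is harmonic in the quadrant $\omega,\lambda>0$ and continuous on its closure. It vanishes at $\lambda=0$ and at infinity. Its boundary value is $H(0,\lambda)=\frac\pi4(\sigma-\sigma_0)([-\lambda,\lambda])$, which is nonpositive for $\lambda\ge\bar\Delta$. Its derivative is

$$\partial_\omega H={\rm Im}\,\kappa-{\rm Im}\sqrt{\zeta^2+\bar\Delta^2},\qquad\kappa=\zeta+\tfrac12\big[w(\zeta)+\overline{w(\bar\zeta)}\big].$$

Equation (9), with $\zeta_1=\bar\zeta_2=\zeta$, gives $\kappa/\zeta=\langle(1+P)/(1-P)\rangle$, which has positive real part. Thus $\lambda\,{\rm Im}\,\kappa\ge-\omega\,{\rm Re}\,\kappa$, and $\liminf_{\omega\to0}\partial_\omega H\ge0$ for $0<\lambda<\bar\Delta$.

Suppose that $H$ were positive somewhere. For small $\epsilon>0$, the harmonic function $H-\epsilon\arg\zeta$ would attain a positive maximum at a point with $\omega=0$ and $0<\lambda<\bar\Delta$. Its inward derivative there has lower limit at least $\epsilon/\lambda>0$, a contradiction. This proves Eq. (16).

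Equation (14) now follows from

$$\mathcal P=W(0)\langle\rho\rangle+\int_0^\infty W'(a)\,\sigma(\{|\lambda|>a\})\,da .$$

The Yang–Mills energy is nonnegative, so the absolute minimum of $\Omega$ is attained by a homogeneous state with $\mathcal A=0$.

The derivative $\mathcal P_0'(\rho)=\pi^{-1}\int_0^\pi W(\sqrt\rho\cos\theta)\,d\theta$ increases with $\rho$. Hence any nonzero solution of the 2SC/g2SC gap equation at $T\ge T_*$ is an absolute minimum.

The threshold cannot be lowered. For small $\rho$, Eq. (7) has the sign of $S(y)$, which is negative just below $T_*$.

### C. Pairing energy at large mismatch

We now take $h\gg\Delta_0$. The relevant scales are those of the one-dimensional LOFF problem [15]:

$$d=\frac{\Delta_0^2}{4h},\qquad T_1=\frac{e^\gamma d}\pi,\qquad t=\frac T{T_1},\qquad k=2h. \tag{17}$$

We fix $t>0$ and let $h/\Delta_0\to\infty$, so that $T/k\to0$. A term $o(1)$ may depend on $t$ and on fixed auxiliary parameters. *It never depends on the configuration or on its lattice.*

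For an integer $L\ge0$, let $\Sigma_L=\sum_{n<L}1/a_n$ and

$$b_L(z)=z\ln t+2\pi T\sum_{n<L}\Big[\frac z{\omega_n}-2\Big(\sqrt{\omega_n^2+z}-\omega_n\Big)\Big]. \tag{18}$$

Each bracket is nonnegative and convex in $z$. As $L\to\infty$, $b_L$ increases to the BCS potential $b$ of an unstressed superconductor with zero-temperature gap $d$. We write

$$\min_{z\ge0}b(z)=-\tfrac12d^2\,\mathcal E(t). \tag{19}$$

Here $\mathcal E$ is the normalized BCS condensation energy. It is positive for $t<1$, and $\mathcal E(0^+)=1$. For large $L$, $b_L$ grows linearly at infinity, so $\min b_L\to\min b$ by Dini's theorem.

*High frequencies.* We use Eq. (11) in Eq. (5) only for $n\ge L$. This replaces $\Psi_0$ by $\Psi_L$ in $W$, and we call the result $W_L$. The function $\Psi_L(x)$ increases with $|x|$ from $\Psi_L(0)=\Sigma_L$, and it approaches $\ln(2e^\gamma|x|/\pi T)$ for $|x|\gg T$.

Fix $0<\delta<1$. For $|\lambda|\ge(1-\delta)h$ we get $2W_L\ge\ln t+\Sigma_L+\ln(1-\delta/2)-o(1)$. For smaller $|\lambda|$ we get $2W_L\ge\ln(t/2)+\Psi_L(\delta h)-o(1)$, which diverges. Since $\delta$ is arbitrary,

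$$\mathcal P\ge\tfrac12\big[\ln t+\Sigma_L-o(1)\big]\langle\rho\rangle-2\pi T\sum_{n<L}\sum_\pm{\rm Re}\,w(\omega_n\pm ih). \tag{20}$$

For $t>1$, the choice $L=0$ already shows that normal matter is the absolute minimum. From now on $0<t<1$.

We estimate the remaining terms in two ways. Let $m_\pm$ and $w_\pm$ refer to $\zeta=\omega\pm ih$. Equation (3) and $2\omega\|m\|\le\|\Delta\|$ imply

$$\|(\Pi_v\pm k)m_\pm\|\le3\|\Delta\|. \tag{21}$$

*A local bound.* The map $m\mapsto\xi=m/(1+|m|^2)$ has Lipschitz constant one and commutes with unitary transformations. Hence $\xi_\pm$ also obeys Eq. (21).

Let $U_s=e^{is\Pi_v}$ be the covariant translation along $\mathbf v$, and put $\ell=\pi/2k$. Integrating over a length $\ell$ gives $\|\xi_\pm\pm iU_{-\ell}\xi_\pm\|\le3\ell\|\Delta\|$. For $\Delta_\pm=\frac12(\Delta\pm iU_\ell\Delta)$ it follows that

$$|\langle(\Delta-\Delta_\pm)^\dagger\xi_\pm\rangle|\le\tfrac32\ell\langle\rho\rangle,\qquad|\Delta_+|^2+|\Delta_-|^2=\tilde\rho\equiv\tfrac12[\rho(x)+\rho(x+\ell\mathbf v)].$$

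We replace $\Delta$ by $\Delta_\pm$ in the last form of Eq. (10) and maximize over $m$ at each point. This gives

$${\rm Re}\,w_\pm\le\big\langle\sqrt{\omega^2+|\Delta_\pm|^2}\,\big\rangle-\omega+3\ell\langle\rho\rangle .$$

The two square roots add up to at most $2\sqrt{\omega^2+\tilde\rho/2}$. Since $T\ell\to0$ and $\langle\tilde\rho\rangle=\langle\rho\rangle$, Eq. (20) becomes

$$\mathcal P\ge\langle b_L(\tilde\rho/2)\rangle-o(1)\langle\rho\rangle. \tag{22}$$

*A spectral bound.* Let $\nu$ be the spectral measure of the self-adjoint operator $\Pi_v$ in the state $\Delta$, averaged over $\mathbf v$. Its mass is $\langle\rho\rangle$. The first form of Eq. (10), together with Eq. (21), gives

$${\rm Re}\,w_\pm\le2\,{\rm Re}\langle\Delta^\dagger m_\pm\rangle-2\omega\|m_\pm\|^2-\frac{\|(\Pi_v\pm k)m_\pm\|^2}k+\frac{9\langle\rho\rangle}k .$$

Completing the square, we find

$${\rm Re}\,w_\pm\le\int\frac{d\nu(p)}{2\omega+(p\pm k)^2/k}+\frac{9\langle\rho\rangle}k .$$

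Let $\nu_\delta$ be the weight of the set $\big||p|-k\big|>\delta k$. Then

$$\sum_\pm{\rm Re}\,w_\pm\le\frac{\langle\rho\rangle-\nu_\delta}{2\omega}+\frac{18+2\delta^{-2}}k\langle\rho\rangle,$$

and Eq. (20) gives

$$2\mathcal P\ge\Sigma_L\,\nu_\delta+[\ln t-o(1)]\langle\rho\rangle. \tag{23}$$

The number $\Sigma_L$ can be made arbitrarily large. Every configuration with $\mathcal P<0$ therefore has $\nu_\delta=o(1)\langle\rho\rangle$, for each $\delta$. In other words, the pair must have covariant momentum close to $\pm k$ along almost every direction. Uniformly for bounded $ks$, we conclude that

$$\mathcal P<0\ \Longrightarrow\ \|(U_s+U_{-s}-2\cos ks)\Delta\|^2=4\int(\cos ps-\cos ks)^2d\nu=o(1)\langle\rho\rangle. \tag{24}$$

### D. Chromomagnetic energy required for pairing

We now show that condition (24) requires a chromomagnetic field wherever the condensate is present. In this subsection $k=1$. Let $U(x,x')$ be parallel transport along the segment from $x'$ to $x$, let $x_m$ be its midpoint, and define

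$$r(x,x')=\Delta(x)+U(x,x')\Delta(x')-2\cos\frac{|x-x'|}2\;U(x,x_m)\Delta(x_m).$$

For each $0<\epsilon<1$ we shall find $R\ge\pi$ and $K<\infty$ such that, for all smooth fields on a ball $\mathcal B$ of radius $R$,

$$\frac1{|\mathcal B|}\int_{\mathcal B}|F|^2\le12(1-\epsilon)\quad\Longrightarrow\quad\int_{\mathcal B}\rho\le K\iint_{\mathcal B\times\mathcal B}|r|^2. \tag{25}$$

Suppose that no $K$ exists for a given $R$. We first construct an exact solution of $r=0$, and then show that $R$ cannot be large.

*An exact solution.* By assumption there is a sequence that obeys the curvature bound, with $\int\rho=1$ and $\iint|r|^2\to0$.

Uhlenbeck's theorem [16] states that, on a compact three-manifold with boundary, a sequence of connections with compact structure group and $L^2$-bounded curvature has a subsequence that converges weakly in $W^{1,2}$ after gauge transformations. The convergence is then strong in $L^4$, so the limit obeys the same curvature bound. The difference of two transporters is bounded by the line integral of the difference of the connections. Hence the transporters converge in $L^2(\mathcal B\times\mathcal B)$.

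Averaging the definition of $r$ over $x'$ gives

$$\Delta=\mathcal K\Delta+|\mathcal B|^{-1}\int r\,dx',$$

where the kernel of $\mathcal K$ is bounded by $17/|\mathcal B|$. These operators converge in Hilbert–Schmidt norm, so a weakly convergent subsequence of the $\Delta$'s converges strongly. The limit is nonzero and bounded, and it has $r=0$ almost everywhere.

On almost every chord, in a parallel frame, the limit satisfies $\Delta(s+s')+\Delta(s-s')=2\cos s'\,\Delta(s)$. Applying $\partial_{s'}^2+1$ gives $\Delta''=-\Delta$, and therefore $\rho'''=-4\rho'$. In the sense of distributions,

$$(\mathbf v\cdot\nabla)^3\rho=-4|\mathbf v|^2\,\mathbf v\cdot\nabla\rho\qquad\text{for all }\mathbf v .$$

Comparing coefficients gives $\partial_1^3\rho=-4\partial_1\rho$ and $3\partial_1^2\partial_2\rho=-4\partial_2\rho$. The two resulting expressions for $\partial_1^3\partial_2\rho$ force $\partial_1\partial_2\rho=0$, and then $\partial_2\rho=0$. By symmetry $\rho$ is constant.

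Put $\eta=\Delta/|\Delta|$ and $\phi_i=\Pi_i\eta$. On each chord $|\eta'|=1$, so the $\phi_i$ are bounded. Polarizing $\Pi_v^2\eta=|\mathbf v|^2\eta$ and using Eq. (1), we obtain

$$\Pi_i\phi_j=\delta_{ij}\eta+\tfrac i2F_{ij}\eta. \tag{26}$$

Thus $\phi_i\in W^{1,2}\cap L^\infty$, which justifies the integrations by parts below.

*Its energy.* Decompose the fields along $\eta$ and its orthogonal complement:

$$\phi_i=q_i\eta+a_i,\qquad F_{ij}=f_{ij}\,\eta\eta^\dagger+\beta_{ij}\eta^\dagger+\eta\beta_{ij}^\dagger+Z_{ij}.$$

The $q_i$ are real because $|\eta|=1$. Norms and scalar products of antisymmetric tensors will include a sum over $i<j$, so that $|F|^2=|f|^2+2|\beta|^2+|Z|^2$. We also define

$$J_{ij}={\rm Im}\,\phi_i^\dagger\phi_j,\qquad c_{ij}=i(q_ia_j-q_ja_i),\qquad\Gamma_{ij}=-i(a_ia_j^\dagger-a_ja_i^\dagger).$$

We apply the rule $-i\partial_i(X^\dagger Y)=X^\dagger\Pi_iY-(\Pi_iX)^\dagger Y$ three times, using Eq. (26) each time.

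First, applied to $q_j=\eta^\dagger\phi_j$, the rule gives

$${\rm Re}\,\phi_i^\dagger\phi_j=\delta_{ij},\qquad\partial_iq_j=J_{ij}-\tfrac12f_{ij}. \tag{27}$$

The Gram matrix $a_i^\dagger a_j=\delta_{ij}-q_iq_j+iJ_{ij}$ is nonnegative, so $q^2\le1$. Its determinant vanishes, because the three $a_i$ lie in $\mathbb C^2$. If $\mathbf j$ is the axial vector of $J$, this reads $1-q^2=|\mathbf j|^2-(\mathbf q\cdot\mathbf j)^2$. From the Gram matrix we thus find

$$|J|^2\ge1-q^2,\qquad|c|^2=2q^2,\qquad|\Gamma|^2=6-4q^2+2|J|^2. \tag{28}$$

Since $\partial_iq_j$ is antisymmetric, $\mathbf q$ is a Killing field and hence affine. It is bounded by one on $\mathcal B$, so $|\partial_iq_j|\le1/R$ and $f=2J+O(1/R)$.

From here on, $\simeq$ means equality up to $O(1/R)$ and the divergence of a field bounded by $C(1+|F|)$. The letter $C$ denotes numerical constants.

Second, applied to $\phi_i^\dagger\phi_j$, the rule gives $\sum_j\partial_jJ_{ij}=2q_i-\frac i2\sum_j(F_{ij}\eta)^\dagger\phi_j$. Contracting with $q_i$, we obtain

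$$(\beta,c)=4q^2-2\sum_{ij}q_i\partial_jJ_{ij}\simeq4q^2. \tag{29}$$

Third, take $V_i=\sum_j(\phi_j^\dagger\Pi_j\phi_i-\phi_i^\dagger\Pi_j\phi_j)$. The rule gives the Bochner-type identity

$$-i\nabla\cdot\mathbf V=\Big|\sum_i\Pi_i\phi_i\Big|^2+\sum_{ij}\big[i\phi_j^\dagger F_{ij}\phi_i-(\Pi_i\phi_j)^\dagger\Pi_j\phi_i\big].$$

By Eq. (26), this says

$$6+\tfrac12|f|^2+\tfrac12|\beta|^2-2\,{\rm Re}(\beta,c)-(Z,\Gamma)\simeq0. \tag{30}$$

We add twice Eq. (30) to $|F|^2$, complete the squares, and use Eqs. (28) and (29):

$$\begin{aligned}|F|^2&\simeq12+2|f|^2+3|\beta-2c|^2+8\,{\rm Re}(\beta,c)-12|c|^2+|Z-\Gamma|^2-|\Gamma|^2\\&\simeq6+6|J|^2+12q^2+3|\beta-2c|^2+|Z-\Gamma|^2\\&\ge12+6q^2.\end{aligned} \tag{31}$$

Integrate this against a cutoff function that falls linearly from one at radius $R-\sqrt R$ to zero at radius $R$. The mean of $|F|$ is at most $\sqrt{12}$, so the divergences contribute $O(R^{-1/2})$ per unit volume. The mean of $|F|^2$ is therefore at least $12-CR^{-1/2}$. For large $R$ this contradicts the curvature bound, which proves Eq. (25).

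### E. Phase diagram in the $T$–$\delta\mu$ plane

Fix $\epsilon$ and a large $L$, and consider a configuration with $\mathcal P<0$. Let $\chi(x)=1$ if the mean of $|F|^2$ over the ball of radius $R/k$ about $x$ exceeds $12(1-\epsilon)k^4$, and let $\chi(x)=0$ otherwise. Since $12k^4=192h^4$,

$$\langle\chi\rangle\le\min\Big\{1,\frac X{1-\epsilon}\Big\},\qquad X\equiv\frac{\langle|F|^2\rangle}{192h^4}.$$

Let $\hat\rho(x)$ be the mean of $\tilde\rho$ over $\mathbf v$ and over the concentric ball of radius $R/k-\ell$. Then $\langle\hat\rho\rangle=\langle\rho\rangle$, and $\hat\rho$ is at most eight times the mean of $\rho$ over the larger ball.

We apply Eq. (25) wherever $\chi=0$ and average over the center. The average of $|r(x-s\mathbf v,x+s\mathbf v)|^2$ is the squared norm in Eq. (24). Hence

$$\langle(1-\chi)\hat\rho\rangle=o(1)\langle\rho\rangle,$$

and in particular $\langle\rho\rangle\le2\langle\chi\hat\rho\rangle$ for large $h/\Delta_0$.

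By convexity we may replace $\tilde\rho$ by $\hat\rho$ in Eq. (22). Where $\chi=0$ we use $b_L(z)\ge z\ln t$. This gives

$$\mathcal P\ge\big\langle\chi\,[\,b_L(\hat\rho/2)-o(1)\hat\rho\,]\big\rangle\ge\langle\chi\rangle\big[\min b_L-o(1)d^2\big].$$

Since $\epsilon$ and $L$ are arbitrary, we arrive at the main result. For fixed $0<t<1$ and $\delta\mu/\Delta_0\to\infty$, every configuration obeys

$$\boxed{\ \mathcal P\ge-[1+o(1)]\,\frac{d^2\mathcal E(t)}2\,\min\Big\{1,\frac{\langle|F|^2\rangle}{192\,\delta\mu^4}\Big\}.\ } \tag{32}$$

To see that both constants are optimal, add a third component to the color-spin locked ansatz of Refs. [4,8,9]:

$$gA_x^4=gA_y^7=gA_z^6=4h,\qquad\Delta=(0,0,\sqrt\rho).$$

The commutators give $|F|^2=(2+2+8)k^4$, so $X=1$. The matrix $\mathbf v\cdot\mathcal A$ mixes $\Delta$ with the unit vector $(v_x,v_z+iv_y,0)$, with matrix element $k$. Equation (6) therefore holds with $p=k$ for every direction. We choose $\rho/2$ to minimize $b$.

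When $|\zeta\pm ih|>\sqrt\rho$ for both signs, the right side of Eq. (6) is a contraction of the disk $|w|\le\sqrt\rho$. For imaginary $\zeta$ its fixed point is imaginary, since $-\bar w$ is a fixed point too. Thus $\sigma$ is supported within $\sqrt\rho$ of $\pm h$.

Equation (6) also gives $w(\zeta\pm ih)\to\sqrt{\zeta^2+\rho/2}-\zeta$, in units of $d$. Each of the two pieces of $\sigma$ therefore tends to a semicircle of mass $\rho/2$. On these pieces $W(\pm h+x)=\frac12[\ln t+\Psi_0(x)]+o(1)$. By Eq. (12), $\mathcal P=b(\rho/2)+o(d^2)$, which saturates Eq. (32).

Now define

$$\boxed{\ \delta\mu_c(t)=\Big(\frac{g\bar\mu\Delta_0^2}{32\sqrt3\,\pi}\Big)^{1/3}\mathcal E(t)^{1/6},\qquad t=\frac{4\pi\,\delta\mu\,T}{e^\gamma\Delta_0^2}.\ } \tag{33}$$

Equations (4) and (32) give

$$\Omega\ge\frac{\bar\mu^2d^2\mathcal E}{\pi^2}\Big[\Big(\frac{\delta\mu}{\delta\mu_c}\Big)^6X-[1+o(1)]\min\{1,X\}\Big]. \tag{34}$$

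Comparing with normal matter and with the condensate above, we find the infimum over all configurations:

$$\inf\Omega=-\frac{\bar\mu^2\Delta_0^4\,\mathcal E(t)}{16\pi^2\delta\mu^2}\Big[\max\Big\{0,\,1-\frac{\delta\mu^6}{\delta\mu_c^6}\Big\}+o(1)\Big]. \tag{35}$$

Finally, let $g\bar\mu/\Delta_0\to\infty$ at fixed $t$ and fixed $\delta\mu/\delta\mu_c$, so that $\delta\mu/\Delta_0\to\infty$.

- For $\delta\mu>\delta\mu_c$, Eq. (34) gives $\Omega\ge0$ with no error term once $g\bar\mu/\Delta_0$ is large enough. No gluonic, crystalline or mixed configuration is favored over normal matter.
- For $\delta\mu<\delta\mu_c$, the infimum is negative. By Eq. (34), every configuration that attains it asymptotically has $X\to1$.

The mean square field strength therefore jumps from $192\,\delta\mu^4$ to zero across the line (33), and the transition is of first order in this limit.

## III. SUMMARY AND DISCUSSION

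We have located both ends of the region of vector condensation without restricting the form of the condensates. The numerical threshold $T\simeq\delta\mu/2$ of Ref. [6] becomes $T_*=\delta\mu/2\pi y_*$ at high density. Above it, the homogeneous phases are stable against static deformations of any amplitude, wavelength and color structure.

At large mismatch, a paired state must have covariant pair momentum $\pm2\delta\mu$ along almost every direction. Equation (31) gives the least chromomagnetic energy that makes this possible, and no inhomogeneous field improves on a constant three-component condensate at leading order. The resulting critical mismatch exceeds $\Delta_0$ by a factor proportional to $(g\bar\mu/\Delta_0)^{1/3}$. Its growth with $g$ and the first-order jump agree qualitatively with the numerical findings of Ref. [8].

These results concern the static mean-field functional (4). Power counting suggests that this functional remains adequate near $\delta\mu_c$ when $g\ll1$, since the neglected level shifts, of order $\delta\mu^2/\bar\mu$, are smaller than $d$ by a factor of order $g$. We have not bounded such corrections rigorously, and gluon fluctuations are not included.

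Equation (14) holds for all $g$ and $\Delta_0$ within the model. Equations (32)–(35) are asymptotic, and the compactness argument gives no rate of convergence. The low-temperature value of $\delta\mu_c$ is obtained by taking $t\to0$ last. Even $\delta\mu_c>\Delta_0$ requires $g\bar\mu>174\,\Delta_0$, so Eq. (33) should not be applied at $\bar\mu\simeq400$ MeV and $\Delta_0\sim100$ MeV. The ground state for $T<T_*$ and $\delta\mu\sim\Delta_0$ is not determined here.
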